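\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\SO}{\mathrm{SO}}

\title{Twisted cylinders and the closing of fat flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantine, Lafont, McReynolds and Thompson showed that every odd-dimensional finite volume hyperbolic manifold has a finite cover with a nonpositively curved metric for which some closed geodesic has a flat neighborhood, while the set of closed geodesics is countable. We give a short proof. A small twist of the metric replaces the arithmetic of the original argument, and the convexity of one function replaces its curvature computations. For closed orientable manifolds no cover is needed. A variant of the construction shows that the second main result of the same paper, a closing theorem for fat flats, is false as stated. We prove a corrected version: a fat $k$-flat forces an immersed, totally geodesic flat $k$-torus, although it may be impossible to choose this torus fat.
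\end{abstract}

\maketitle

\section{Introduction}

In a nonpositively curved manifold, two freely homotopic closed geodesics bound a flat cylinder. Since the fundamental group is countable, an uncountable supply of closed geodesics therefore requires flat strips in the universal cover. How much flatness is needed for a converse? Constantine, Lafont, McReynolds and Thompson \cite{CLMT} studied this question for flats that have a flat neighborhood. This paper revisits their two main theorems.

We use their terminology. Let $M$ be a complete nonpositively curved $m$-manifold. A $k$-flat in $\tilde M$ is \emph{fat} if it has a neighborhood isometric to $\R^k\times B_w$, with $B_w\subset\R^{m-k}$ a Euclidean ball of radius $w>0$. A closed immersed submanifold of $M$ is \emph{fat} if it lifts to a fat flat. For a fat closed geodesic with nontrivial holonomy in $\SO(m-1)$, the image of such a product neighborhood is a \emph{twisted cylindrical neighborhood}. A rotation is \emph{purely irrational} if none of its eigenvalues is a root of unity, so that each is $e^{i\alpha}$ with $\alpha/\pi$ irrational.

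Our main purpose is a short proof of \cite[Theorem A]{CLMT}, which is the following statement without its last sentence.

\begin{thmx}\label{thmA}
Let $M$ be a finite volume hyperbolic $(2n+1)$-manifold, $n\geq1$. There are a finite cover $\bar M$ of $M$, a complete smooth metric $g$ on $\bar M$, and an embedded closed geodesic $\gamma\subset(\bar M,g)$ such that:
\begin{enumerate}
\item $g$ has nonpositive sectional curvature;
\item $\gamma$ lifts to a fat $1$-flat, and has a twisted cylindrical neighborhood with purely irrational holonomy;
\item $(\bar M,g)$ has only countably many closed geodesics.
\end{enumerate}
The metric can be taken hyperbolic outside an arbitrarily thin tube about $\gamma$, and if $M$ is closed and orientable we can take $\bar M=M$.
\end{thmx}

The proof in \cite{CLMT} finds a geodesic with purely irrational holonomy by strong approximation and the structure of finite orthogonal groups; as noted there, one can also appeal to Prasad and Rapinchuk \cite{PR}. It then passes to a cover in which this geodesic has a very wide tube. The metric is flattened using two warping functions, and its curvature tensor is computed.

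We keep their plan of flattening a tube and then counting with the flat strip theorem, but carry it out differently. First, the holonomy need not be found in the hyperbolic metric. Negative curvature is an open condition, so we can make the holonomy of \emph{any} embedded closed geodesic purely irrational by a small twist (Section \ref{sec:holonomy}). Second, we flatten by replacing the hyperboloid in Minkowski space with a nearby convex hypersurface (Section \ref{sec:flatten}). Convexity gives the sign of the curvature, and the tube may be as thin as we like. The link between convexity and curvature is classical, and convex spacelike hypersurfaces with flat pieces are familiar from the work of Mess \cite{Mess} and Bonsante \cite{Bon}. For surfaces, flattening along a simple closed geodesic is well known; see \cite{CS}.

The second main result of \cite{CLMT}, Theorem B there, asserts that if $M$ is closed and $\tilde M$ contains a fat $k$-flat, then $M$ contains a \emph{fat} closed flat $k$-dimensional submanifold. We cannot reprove this assertion, because it is false.

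\begin{thmx}\label{thmB}
Every closed orientable hyperbolic $3$-manifold $M$ carries a smooth nonpositively curved metric for which $\tilde M$ contains a fat $1$-flat, but no closed geodesic is fat. For each $k\geq1$, the product of $M$ with a flat $(k-1)$-torus has a fat $k$-flat in its universal cover, but no fat closed flat $k$-dimensional submanifold.
\end{thmx}

We know of no earlier mention of this failure. Only the fatness of the closed flat is lost. The rest of the assertion holds, and so does its application to closed geodesics when $k\geq 2$.

\begin{thmx}\label{thmC}
Let $M$ be a closed nonpositively curved manifold such that $\tilde M$ contains a fat $k$-flat. Then $M$ contains an immersed, totally geodesic flat torus $N$ of dimension at least $k$, and some fat $k$-flat lies within bounded distance of a lift $\tilde N$. In particular, $M$ contains an immersed, totally geodesic flat $k$-torus, and uncountably many such $l$-tori for each $1\leq l<k$.
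\end{thmx}

Cao and Xavier \cite{CX} closed flat strips on surfaces, and Bangert and Schroeder \cite{BS} closed arbitrary flats for analytic metrics. As in \cite{CX} and \cite{CLMT}, we enlarge a fat flat that returns close to itself at a small nonzero angle. In place of their maximal cross-sections we use a minimal set, as in Margulis's proof of the Oppenheim conjecture \cite{Mar}. We finish by rescaling into a Zassenhaus neighborhood, a device from Auslander's extension of Bieberbach's theorem \cite{Aus}.

Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{sec:closing}, which plays no part in the proof of Theorem \ref{thmA}. No result of \cite{CLMT} is used in our proofs.

\section{Holonomy of an embedded geodesic}\label{sec:holonomy}

We fix coordinates around a closed geodesic in Section \ref{subsec:tubes}, and adjust its holonomy in Section \ref{subsec:twist}.

\subsection{Hyperbolic tubes}\label{subsec:tubes}

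Give $\R^{2n}\times\R\times\R$ the Minkowski metric $|dx|^2+dy^2-dt^2$. For a smooth function $f\colon\R^{2n}\to(0,\infty)$, the map
\[
(x,z)\longmapsto\bigl(x,\ f(x)\sinh z,\ f(x)\cosh z\bigr)
\]
parametrizes the graph $t=\sqrt{f(x)^2+y^2}$, and the induced metric is
\begin{equation}\label{eq:metric}
g_f=|dx|^2-df^2+f^2dz^2 .
\end{equation}
For $f_0(x)=\sqrt{1+|x|^2}$ the graph is the hyperboloid, so $h:=g_{f_0}$ is the hyperbolic metric, and the $z$-axis is a geodesic.

Given $\ell>0$ and $\rho\in\SO(2n)$, let $T_\delta(\rho)$ be the quotient of $\{|x|<\delta\}\times\R$ by the screw motion
\[
a_\rho(x,z)=(\rho x,\,z+\ell).
\]
The \emph{core} of this tube is the image of the $z$-axis. If $f$ depends only on $|x|$, then $g_f$ descends to $T_\delta(\rho)$. An embedded closed geodesic of length $\ell$ in an orientable hyperbolic $(2n+1)$-manifold is the core of a tube $(T_\delta(\rho),h)$, for some $\rho$ and all small $\delta$.

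The next lemma is standard. For closed manifolds only the first paragraph of its proof is needed.

\begin{lem}\label{lem:embedded}
A finite volume hyperbolic manifold $M$ has an orientable finite cover $\bar M$ with an embedded closed geodesic. If $M$ is closed and orientable, we can take $\bar M=M$.
\end{lem}

\begin{proof}
Passing to a double cover, assume $M$ is orientable. If $M$ is closed, a shortest noncontractible loop is a closed geodesic. It is embedded, since otherwise it would split into two shorter loops, one of them noncontractible.

In general, $\Gamma=\pi_1M$ is finitely generated and linear, hence residually finite by Malcev's theorem \cite{Mal}. Choose a loxodromic $a\in\Gamma$ with axis $L$, and a compact segment $I$ whose $\langle a\rangle$-translates cover $L$. The set $S$ of $b\in\Gamma$ with $bL\neq L$ and $bI\cap I\neq\emptyset$ is finite, and no element of $S$ commutes with $a$. Choose a finite quotient of $\Gamma$ in which this is still true, and let $\bar\Gamma$ be the preimage of the centralizer of the image of $a$. Then $\bar\Gamma$ contains $a$ and misses $S$. If $b\in\bar\Gamma$ and $bL\neq L$ met $L$, some $a^iba^j$ would lie in $S\cap\bar\Gamma$. So $L$ projects to an embedded closed geodesic in the cover given by $\bar\Gamma$.
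\end{proof}

\begin{rem}
Han and Yang \cite{HY} have recently shown that in dimension at least three almost all primitive closed geodesics of $M$ are embedded. With their theorem, the orientation cover always suffices.
\end{rem}

\subsection{Twisting the tube}\label{subsec:twist}

\begin{prop}\label{prop:twist}
Let $\gamma$ be an embedded closed geodesic in an orientable hyperbolic $(2n+1)$-manifold $\bar M$. Then $\bar M$ has a negatively curved metric $h'$, hyperbolic outside an arbitrarily thin tube about $\gamma$, in which $\gamma$ is the core of a tube isometric to $(T_\delta(\rho),h)$ with $\rho$ purely irrational.
\end{prop}

\begin{proof}
Take a thin tube $(T_{2\delta}(\rho_0),h)$ about $\gamma$. Identify $\R^{2n}$ with $\C^n$ so that $\rho_0=\mathrm{diag}(e^{i\theta_1},\dots,e^{i\theta_n})$. For $\alpha\in\R$, put $\rho_\alpha=e^{i\alpha}\rho_0$ and
\[
\Phi_\alpha(x,z)=(e^{i\alpha z/\ell}x,\,z).
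\]
Then $\Phi_\alpha\circ a_{\rho_0}=a_{\rho_\alpha}\circ\Phi_\alpha$. Hence $h_\alpha=\Phi_\alpha^*h$ is a metric on $T_{2\delta}(\rho_0)$ that makes it isometric to $(T_{2\delta}(\rho_\alpha),h)$. It depends smoothly on $\alpha$, and $h_0=h$.

Fix a smooth $\chi\colon\bar M\to[0,1]$ with compact support in $T_{2\delta}(\rho_0)$ and equal to $1$ on $T_\delta(\rho_0)$. Let $h'=(1-\chi)h+\chi h_\alpha$. As $\alpha\to0$, this metric converges to $h$ in $C^2$ on the support of $\chi$, so it is negatively curved for small $\alpha$. The eigenvalues of $\rho_\alpha$ are $e^{\pm i(\theta_j+\alpha)}$, and for all but countably many $\alpha$ none of them is a root of unity. Choose a small $\alpha$ with this property and set $\rho=\rho_\alpha$.
\end{proof}

\section{Flattening a twisted tube}\label{sec:flatten}

We prove two lemmas, one on curvature and one on closed geodesics, and deduce Theorem \ref{thmA} in Section \ref{subsec:proofA}.

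\subsection{Curvature from convexity}

\begin{lem}\label{lem:convex}
If $f$ is positive and convex and $|\nabla f|<1$, then $g_f$ is a Riemannian metric of nonpositive sectional curvature.
\end{lem}

\begin{proof}
By \eqref{eq:metric}, $g_f$ is positive definite, so the graph of $u=\sqrt{f(x)^2+y^2}$ is spacelike. The function $u$ is convex, because the Euclidean norm of $(s,y)$ is convex and is increasing in $s\geq0$. So the second fundamental form $\mathrm{II}=\mathrm{Hess}\,u/\sqrt{1-|\nabla u|^2}$ of the graph is positive semidefinite. Since the normal is timelike, the Gauss equation \cite[Ch.~4]{ON} gives, for orthonormal tangent vectors $v,w$,
\[
K(v,w)=\mathrm{II}(v,w)^2-\mathrm{II}(v,v)\,\mathrm{II}(w,w)\leq0.\qedhere
\]
\end{proof}

\subsection{Closed geodesics in a tube}

In a complete nonpositively curved manifold, a closed geodesic has least length in its free homotopy class \cite[Ch.~II.6]{BH}.

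\begin{lem}\label{lem:core}
Let a complete nonpositively curved manifold contain a tube $T_\delta(\rho)$ with $\rho$ purely irrational. Suppose that the metric on the tube is $g_0+f(x)^2dz^2$, where $g_0$ is a metric on the ball $\{|x|<\delta\}$ and $f\geq f(0)>0$. Then every closed geodesic contained in the tube is an iterate of the core.
\end{lem}

\begin{proof}
Such a geodesic lifts to a path from some $(x,z)$ to $(\rho^jx,z+j\ell)$. Its length is at least $|j|\ell f(0)$, with equality only if the $x$-coordinate is constant along the path. It is freely homotopic to the $j$-th iterate of the core, whose length is $|j|\ell f(0)$, so equality holds. Thus $j\neq0$ and $\rho^jx=x$, which forces $x=0$.
\end{proof}

\subsection{Completing the proof}\label{subsec:proofA}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\bar M$ and $\gamma$ from Lemma \ref{lem:embedded}, and $h'$ and $T=T_\delta(\rho)$ from Proposition \ref{prop:twist}. Write $s=|x|$. Let $\beta$ be a smooth nondecreasing function equal to $0$ for $s\leq\delta/3$ and to $1$ for $s\geq2\delta/3$. Define a radial function $f$ by
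\[
f'(s)=\beta(s)f_0'(s)=\frac{\beta(s)\,s}{\sqrt{1+s^2}},\qquad f(\delta)=f_0(\delta).
\]
Then $f$ equals $f_0$ for $s\geq2\delta/3$, and equals a constant $c\geq1$ for $s\leq\delta/3$. Its derivative is nondecreasing with values in $[0,1)$, so $f$ is a smooth convex function of $x$ with $|\nabla f|<1$.

Let $g$ equal $g_f$ on $T$ and $h'$ elsewhere. This metric is smooth, and it is complete because it is hyperbolic outside a compact set. Lemma \ref{lem:convex} gives (1). On $T_{\delta/3}(\rho)$ we have $g=|dx|^2+c^2dz^2$. This is a flat cylinder about $\gamma$ glued up by $\rho$, so the holonomy is $\rho^{\pm1}$ according to the direction of travel. This gives (2).

For (3), suppose that two freely homotopic closed geodesics have different images. They have distinct lifts at bounded distance from each other, and these bound a flat strip by the flat strip theorem \cite[Prop.~5.1]{EO}. So some sectional curvature vanishes at every point of each geodesic, and both lie in $T$. By Lemma \ref{lem:core} both are iterates of $\gamma$, a contradiction. As there are only countably many free homotopy classes, (3) follows.
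\end{proof}

\section{Closing fat flats}\label{sec:closing}

We prove Theorem \ref{thmB} in Section \ref{subsec:counter}. Section \ref{subsec:prelim} collects the tools for Theorem \ref{thmC}, whose proof is in Section \ref{subsec:proofC}.

\subsection{A fat geodesic but no closed one}\label{subsec:counter}

The idea is to flatten a shell around the core while leaving the core itself curved. We use warped products of the kind made standard by Gromov and Thurston \cite{GT}.

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Lemma \ref{lem:embedded} and Proposition \ref{prop:twist} to $M$, with $n=1$. Write $x=(\sinh r)e^{i\theta}$ and $\delta=\sinh 6\epsilon$. On $T=T_\delta(\rho)$, the metric $h'$ is
\begin{equation}\label{eq:warp}
dr^2+\sigma(r)^2d\theta^2+\tau(r)^2dz^2,\qquad 0\leq r<6\epsilon,
\end{equation}
with $\sigma=\sinh$ and $\tau=\cosh$. For any positive $\sigma$ and $\tau$, the curvature operator of \eqref{eq:warp} is diagonal on the coordinate planes, with eigenvalues
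\[
-\sigma''/\sigma,\qquad-\tau''/\tau,\qquad-\sigma'\tau'/(\sigma\tau);
\]
see \cite[\S4.2.4]{Pet}. So the curvature is nonpositive when $\sigma$ and $\tau$ are convex and nondecreasing.

We now change $\sigma$ and $\tau$. Define $\tau$ by $\tau'=\beta\sinh$ and $\tau(6\epsilon)=\cosh 6\epsilon$, where $\beta$ is smooth and nondecreasing, equal to $0$ for $r\leq4\epsilon$ and to $1$ for $r\geq5\epsilon$. Next choose smooth nondecreasing functions $p_-\leq\cosh\leq p_+$ that equal $\cosh$ outside $[\epsilon,4\epsilon]$ and are constant on $[2\epsilon,3\epsilon]$. Some convex combination $p$ of $p_-$ and $p_+$ has the same integral as $\cosh$ over $[\epsilon,4\epsilon]$. Put $\sigma(r)=\int_0^rp$. Both functions are convex and nondecreasing. Moreover $\sigma=\sinh$ outside $[\epsilon,4\epsilon]$, and $\tau=\cosh$ for $r\geq5\epsilon$. So \eqref{eq:warp}, extended by $h'$, is a smooth nonpositively curved metric on $M$.

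For $r<4\epsilon$ the function $\tau$ is constant, so the metric is locally the product of a disk with a line. The annulus $2\epsilon<r<3\epsilon$ in this disk is flat, since $\sigma$ is affine there. Hence each vertical line through the annulus lifts to a fat $1$-flat.

On the other hand, every closed geodesic meets a point where some sectional curvature is negative. This is clear if it leaves $T$. If it stays in $T$, it is an iterate of the core by Lemma \ref{lem:core}, and the planes normal to the core have curvature $-1$. So no closed geodesic is fat.

Finally, let $\mathbb T$ be a flat $(k-1)$-torus. The product of a fat $1$-flat with $\R^{k-1}$ is a fat $k$-flat in the universal cover of $M\times\mathbb T$. Suppose $N\to M\times\mathbb T$ were a fat closed flat $k$-manifold. Since $N$ is finitely covered by a torus, the directions of its closed geodesics span its tangent spaces, so one of these geodesics is not tangent to $\mathbb T$. It projects to a closed geodesic of $M$ along which all sectional curvatures vanish, and we have just ruled this out.
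\end{proof}

\begin{rem}
The example also contradicts \cite[Lemma 4.7]{CLMT}, in the numbering of the arXiv version, which enlarges a fat flat to a convex flat region. The convex hull of a family of parallel flats splits as a product, but its cross-section need not be flat. Here the convex hull of the flat shell contains the curved core.
\end{rem}

\subsection{Preliminaries}\label{subsec:prelim}

From now on $M$ is a closed nonpositively curved $m$-manifold and $\Gamma=\pi_1M$. We use four classical facts.

\begin{itemize}
\item[(a)] The union of the flats parallel to a flat $F\subset\tilde M$ is closed and convex. It splits isometrically as a product with these flats as slices \cite[\S2]{BGS}.
\item[(b)] The isometry group of a connected Riemannian manifold, complete or not, is a Lie group in the compact-open topology. Evaluation on one orthonormal frame embeds it in the frame bundle \cite[Theorem II.1.2]{Kob}.
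\item[(c)] Every Lie group has a \emph{Zassenhaus neighborhood} of the identity: its intersection with any discrete subgroup generates a nilpotent group \cite[Theorem 8.16]{Rag}.
\item[(d)] Solvable subgroups of $\Gamma$ are finitely generated and virtually abelian, and every abelian subgroup acts cocompactly by translations on some flat \cite[Theorems II.7.8 and II.7.1]{BH}. Since $\Gamma$ is torsion-free and roots are unique in torsion-free nilpotent groups, nilpotent subgroups of $\Gamma$ are therefore abelian.
\end{itemize}

Subflats of fat flats are fat, so in Theorem \ref{thmC} we may assume that $k$ is the largest dimension of a fat flat. Let $V=\R^k\subset\R^m$, and let $U$ be the open $w$-neighborhood of $V$. For small $w>0$ the set $\Omega$ of local isometries $\phi\colon U\to M$ is nonempty. Since $U$ is convex, each $\phi$ lifts to an isometric embedding in $\tilde M$. As $\phi=\exp\circ\, d\phi_0$, we can regard $\Omega$ as a closed subset of the orthonormal frame bundle of $M$, so $\Omega$ is compact.

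The group $V$ acts continuously on $\Omega$ by $(v\cdot\phi)(x)=\phi(x+v)$. Fix a minimal nonempty closed invariant set $Z\subset\Omega$.

If $\phi,\psi\in\Omega$ are close, then $\psi=\phi\circ\mu$ near $0$ for a Euclidean motion $\mu$, which tends to the identity as the distance between $\phi$ and $\psi$ tends to zero. Local isometries that agree on an open subset of a connected domain agree everywhere. Hence $\psi=\phi\circ\mu$ on the whole convex set $U\cap\mu^{-1}U$.

\begin{lem}\label{lem:parallel}
If $\phi,\psi\in Z$ are sufficiently close, then the linear part of $\mu$ preserves $V$.
\end{lem}

\begin{proof}
Otherwise there are $\phi_i,\psi_i\in Z$ related by motions $\mu_i\to\mathrm{id}$ whose linear parts $A_i$ do not preserve $V$. The function $v\mapsto d(\mu_iv,V)$ on $V$ is small at $0$ and unbounded. So there are $v_i,v_i'\in V$ and $y_i\perp V$ with $\mu_iv_i=v_i'+y_i$ and $|y_i|=w/2$. Then
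\[
(v_i\cdot\psi_i)(x)=(v_i'\cdot\phi_i)(A_ix+y_i)\qquad\text{for }|x|<w/2 .
\]
Passing to a subsequential limit, we get $\phi,\psi\in Z$ and $y\perp V$ with $|y|=w/2$, such that $\psi(x)=\phi(x+y)$ near $0$. Consequently
\begin{equation}\label{eq:pair}
\psi(x)=\phi(x+y)\qquad\text{for all }x\in U\cap(U-y).
\end{equation}

For this $y$, the pairs $(\phi,\psi)$ satisfying \eqref{eq:pair} form a nonempty compact subset of $Z\times Z$, invariant under the diagonal action of $V$. By minimality it projects onto both factors. So there is a sequence $(\phi_j)_{j\in\Z}$ in $Z$ in which each pair $(\phi_j,\phi_{j+1})$ satisfies \eqref{eq:pair}.

The maps $x\mapsto\phi_j(x-jy)$, defined on $U+jy$, agree on consecutive overlaps, and hence on all overlaps by convexity of $U$. They define a local isometry on $\bigcup_j(U+jy)$, a set containing the $(w/2)$-neighborhood of $V\oplus\R y$. Lifting to $\tilde M$ gives a fat $(k+1)$-flat, contrary to the choice of $k$.
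\end{proof}

\subsection{Proof of Theorem \ref{thmC}}\label{subsec:proofC}

Fix $\phi\in Z$ and a lift $\tilde\phi\colon U\to\tilde M$. Put $F=\tilde\phi(V)$ and $p=\tilde\phi(0)$. The union of the flats parallel to $F$ contains the open set $\tilde\phi(U)$. By (a), its interior is a Riemannian product $V\times Y$ with $Y$ connected, and $\tilde\phi$ respects the two product structures.

Let $\Lambda$ be the group of $\lambda\in\Gamma$ with $\lambda F$ parallel to $F$. It acts freely and properly on $V\times Y$, preserving the splitting. So it is a discrete subgroup of $G=\Isom(V)\times\Isom(Y)$, which is a Lie group by (b). We write $(A,b,\eta)\in G$ for the map $(x,y)\mapsto(Ax+b,\eta y)$.

Choose $\epsilon>0$ and a neighborhood $W$ of the identity in $\mathrm O(V)\times\Isom(Y)$ such that the elements with $(A,\eta)\in W$ and $|b|<\epsilon$ lie in a Zassenhaus neighborhood of $G$. Let
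\[
S=\{(A,b,\eta)\in\Lambda:(A,\eta)\in W\}.
\]
For $s>0$, the map $(A,b,\eta)\mapsto(A,sb,\eta)$ is an automorphism of $G$. For small $s$ it carries any two given elements of $S$ into the Zassenhaus neighborhood. By (c) these two elements generate a nilpotent group, so by (d) they commute. Thus $H=\langle S\rangle$ is abelian, and it acts cocompactly by translations on a flat $E$. We claim that $F$ lies within bounded distance of $E$.

Let $\mathcal O$ be a small open neighborhood of $\phi$ in $Z$, and suppose that $v\cdot\phi\in\mathcal O$. By Lemma \ref{lem:parallel}, $v\cdot\phi=\phi\circ\mu$ on $U\cap\mu^{-1}U$, where $\mu=(\mu_1,\mu_2)\in\Isom(V)\times\Isom(V^\perp)$ is close to the identity. This domain contains $V$. Lifting, we find $\lambda\in\Gamma$ with
\[
\tilde\phi(x+v)=\lambda\,\tilde\phi(\mu x)\qquad\text{for }x\in U\cap\mu^{-1}U .
\]
So $\lambda^{-1}F=\tilde\phi(\mu V)$ is parallel to $F$, and $\lambda=(A,b,\eta)\in\Lambda$. The same identity shows that $A$ is the linear part of $\mu_1^{-1}$, and that $\eta$ agrees with $\mu_2^{-1}$ near the base point of $Y$. By (b), we have $\lambda\in S$ provided $\mathcal O$ was chosen small enough. Taking $x=0$ shows that $\tilde\phi(v)$ is within $w$ of $\lambda p\in Hp$.

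By minimality and compactness, finitely many translates of $\mathcal O$ cover $Z$. Hence every point of $V$ is within a fixed distance of some $v$ with $v\cdot\phi\in\mathcal O$. So $F$ lies within bounded distance of $Hp$, and therefore of $E$, as claimed. Comparing volume growth gives $\dim E\geq k$.

The quotient $N=E/H$ is the required torus. It contains a totally geodesic $k$-torus. For $1\leq l<k$, the translates in $N$ of an $l$-dimensional subtorus have uncountably many distinct images in $M$, because the immersion $N\to M$ is finite-to-one. \qed

\end{document}
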